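\documentclass[preprint]{elsarticle}
\usepackage{amsfonts,amsmath,amssymb,amsthm}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\pres}[2]{\langle {#1}\ |\ {#2} \rangle}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}
\begin{frontmatter}

\title{The Gilbert--Howie Group $H(9,4)$ and Torsion in Groups of Fibonacci Type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The group $H(9,4)$ is one of the two groups of Fibonacci type that are not known to be finite or infinite. We prove that its generators have finite order, equal to 171 or 513. This answers the question, posed by Merzenich and restated by Chinyere and Williams, of whether $H(9,4)$ is torsion-free, and shows that the hypothesis under which it was known to be non-hyperbolic is false. We deduce that $H(9,4)$ has property FA and that its shift automorphism has a non-trivial fixed point. Combining our result with earlier work, we classify the torsion-free groups of Fibonacci type, with no exceptional cases.
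\end{abstract}

\end{frontmatter}

\section{Introduction}\label{sec:intro}

The \emph{groups of Fibonacci type} $H_n(m,k)$ of~\cite{JM},\cite{CHR} are defined by the presentations
\[\mathcal{H}_n(m,k)=\pres{x_0,\ldots ,x_{n-1}}{x_ix_{i+m}=x_{i+k}\ (0\leq i<n)}\]
(subscripts mod~$n$). Among them are the Fibonacci groups $F(2,n)=H_n(1,2)$, the Sieradski groups $S(2,n)=H_n(2,1)$, and the groups $H(n,m)=H_n(m,1)$ of Gilbert and Howie~\cite{GH}. Howie and Williams~\cite{HW} realised their natural HNN extensions as Labelled Oriented Graph (LOG) groups and proved that most of the groups $H_n(m,k)$ are torsion-free and hyperbolic. The finite groups and the hyperbolic groups in the family have now been classified, apart from $H(9,4)$ and $H(9,7)$ (see~\cite{COS},\cite{Wsurvey},\cite{CW}). These two correspond to cases left unresolved in Edjvet's work on relative asphericity~\cite{Edjvet}.

The closest work to ours is the thesis of Merzenich~\cite{Merzenich}, which we quote from the account in~\cite[Section~2.7]{CW}. He proved that the presentations of $H(9,4)$ and $H(9,7)$ are not aspherical, that $H(9,4)$ is not a 3-manifold group, and that $H(9,7)$ has torsion. He asked whether $H(9,4)$ is torsion-free \cite[Question~3, page~89]{Merzenich}. He also found a Baumslag--Solitar relation $bab^{-1}=a^{-8}$ in a finite extension of $H(9,4)$. Chinyere and Williams~\cite{CW} used this relation to show that $H(9,4)$ is not hyperbolic, provided that its finite subgroups all have order at most~2.

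In Section~\ref{sec:torsion} we prove that $x_i^{513}=1$ in $H(9,4)$, and in Section~\ref{sec:orders} that the order of $x_i$ is 171 or 513. Thus Merzenich's question has a negative answer and the proviso in~\cite{CW} fails. In Section~\ref{sec:class} we determine all the torsion-free groups $H_n(m,k)$. Our arguments can be checked by hand. They do not decide whether $H(9,4)$ is finite.

\section{Preliminaries}\label{sec:prelims}

The \emph{shift} of $H_n(m,k)$ is the automorphism $\phi$ with $\phi(x_i)=x_{i+1}$. The \emph{natural HNN extension} $\widehat{H}_n(m,k)$ is the semidirect product of $H_n(m,k)$ with an infinite cyclic group $\langle t\rangle$, where $t^{-1}x_it=x_{i+1}$. It is the LOG group of a tadpole graph~\cite[Corollary~5]{HW}. The element $t^n$ is central, and we write
\[E=\widehat{H}(9,4)/\langle t^9\rangle=H(9,4)\rtimes_\phi\Z_9.\]
The following presentation is standard (compare~\cite{GH},\cite{CW}).

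\begin{lemma}\label{lem:E}
The group $E$ has a presentation $\pres{z,t}{t^9,\ tz^2t^3=z}$, where $z=x_6t^5$ and $x_0=t^{-3}zt^{-2}$.
\end{lemma}

\begin{proof}
Eliminate $x_i=t^{-i}x_0t^i$ for $i\neq 0$, and then put $z=t^3x_0t^2=x_6t^5$:
\begin{alignat*}{1}
E&=\pres{x_0,t}{t^9,\ x_0t^{-4}x_0t^4=t^{-1}x_0t}\\
 &=\pres{z,t}{t^9,\ t^{-3}z^2t^2=t^{-4}zt^{-1}}\\
 &=\pres{z,t}{t^9,\ tz^2t^3=z}.\qedhere
\end{alignat*}
\end{proof}

As in~\cite{HW} we set $A=k$, $B=k-m$, and all congruences involving $A,B$ are taken mod~$n$. We will use the following facts from~\cite[Section~1]{BV}. The group $H_n(m,k)$ is the free product of $d=(n,m,k)$ copies of $H_{n/d}(m/d,k/d)$, and it is trivial if $A\equiv 0$ or $B\equiv 0$. Its isomorphism type is unchanged when $A$ and $B$ are interchanged, or are both multiplied by a unit mod~$n$. In particular, if $A$ or $B$ is a unit then $H_n(m,k)$ is isomorphic to some $H(n,m')$.

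Permutations will act on the right. We write $\F_8=\F_2(\alpha)$, where $\alpha^3=\alpha+1$, so that
\[\alpha^4=\alpha^2+\alpha,\quad \alpha^5=\alpha^2+\alpha+1,\quad \alpha^6=\alpha^2+1,\quad \alpha^7=1.\]

\section{Torsion in $H(9,4)$}\label{sec:torsion}

In this section and the next, subscripts are taken mod~9 and the defining relations are $x_ix_{i+4}=x_{i+1}$. We first show that $x_{i+1}$ is conjugate to $x_i^{-2}$. This is a form, with exponent $-2$, of Merzenich's Baumslag--Solitar relation.

\begin{lemma}\label{lem:relations}
The following hold in $H(9,4)$ for all $i$:
\begin{gather}
x_ix_{i+3}x_{i+6}=1,\label{eq:triangle}\\
x_{i+1}x_{i-1}=x_ix_{i+5}=x_{i-1}x_i^{-2}.\label{eq:BS}
\end{gather}
\end{lemma}

\begin{proof}
Since $x_j=x_{j+1}x_{j+4}^{-1}$ for each $j$ we have
\[x_ix_{i+3}x_{i+6}=(x_{i+1}x_{i+4}^{-1})(x_{i+4}x_{i+7}^{-1})(x_{i+7}x_{i+1}^{-1})=1.\]
Substituting $x_{i+6}=x_{i+5}x_i$ into this gives $x_{i+3}x_{i+5}=x_i^{-2}$. Therefore
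\[x_{i+1}x_{i-1}=x_ix_{i+4}x_{i+8}=x_ix_{i+5}=x_{i-1}x_{i+3}x_{i+5}=x_{i-1}x_i^{-2}.\qedhere\]
\end{proof}

Applying~(\ref{eq:BS}) nine times shows that $x_0$ is conjugate to $x_0^{-512}$, which in itself says nothing about torsion. However, the element conjugating $x_{i+1}^{-2}$ to $x_{i+2}$ can be taken to be $x_{i+2}x_i$ rather than $x_i$. The key observation is that, with this choice, the conjugating elements telescope.

\begin{lemma}\label{lem:telescope}
Let $u_i=x_ix_{i+1}^{-1}\in H(9,4)$. Then $u_{i-1}=u_ix_{i+2}x_i$ for all $i$.
\end{lemma}

\begin{proof}
\begin{alignat*}{2}
u_{i-1}&=x_{i-1}x_i^{-1}\\
&=x_ix_{i+3}^{-1}x_i^{-1}&\qquad&\text{(since $x_{i-1}x_{i+3}=x_i$)}\\
&=x_ix_{i+6}&&\text{(by~(\ref{eq:triangle}))}\\
&=u_ix_{i+1}x_{i+6}\\
&=u_ix_{i+2}x_i&&\text{(by~(\ref{eq:BS}))}.\qedhere
\end{alignat*}
\end{proof}

\begin{theorem}\label{thm:513}
Let $c=x_0x_1^{-1}x_2x_1x_0^{-1}\in H(9,4)$. Then $\phi(c)=c^{-2}$, and $x_i^{513}=1$ for all $i$.
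\end{theorem}

\begin{proof}
We have $c=u_0x_2u_0^{-1}$. Lemma~\ref{lem:telescope} gives $u_0=u_1x_3x_1$, and~(\ref{eq:BS}) gives $x_1x_2^{-2}x_1^{-1}=x_3$. Hence
\begin{alignat*}{1}
c^{-2}&=u_1x_3(x_1x_2^{-2}x_1^{-1})x_3^{-1}u_1^{-1}\\
&=u_1x_3u_1^{-1}\\
&=\phi(c).
\end{alignat*}
As $\phi^9$ is the identity, $c=\phi^9(c)=c^{(-2)^9}=c^{-512}$, so $c^{513}=1$. Each $x_i$ is conjugate to $\phi^{i-2}(c)$, and the result follows.
\end{proof}

\section{Finite subgroups of $H(9,4)$}\label{sec:orders}

To bound the order of $x_i$ from below we use an explicit finite quotient. (We make no claim of novelty for the existence of this quotient.)

\begin{lemma}\label{lem:quotient}
\begin{itemize}
\item[(a)] The group $E$ has a permutation representation of degree~9 in which $z$ has order~6 and $x_0$ has order~9.
\item[(b)] There is an epimorphism $H(9,4)\rightarrow \mathrm{PSL}(2,8)\times\Z_{19}$ under which each $x_i$ maps to an element of order~171.
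\end{itemize}
\end{lemma}

\begin{proof}
Let $t$ act on $\Z_9$ by $p\mapsto p+1$ and let $z$ act as $(1\,5\,6\,8\,3\,7)(2\,4)$. The first three rows of the table
\[
\begin{array}{c|ccccccccc}
p&0&1&2&3&4&5&6&7&8\\\hline
p\cdot z&0&5&4&7&2&6&8&1&3\\
p\cdot tz^2&6&2&1&4&8&3&5&7&0\\\hline
\xi&\infty&\alpha&0&\alpha^4&1&\alpha^5&\alpha^2&\alpha^6&\alpha^3
\end{array}
\]
show that $tz^2t^3=z$, so by Lemma~\ref{lem:E} we have an action of $E$. The element $x_0=t^{-3}zt^{-2}$ acts as the 9-cycle $(0\,6\,5\,2\,1\,8\,4\,3\,7)$, which proves~(a).

Use the last row of the table to identify $\Z_9$ with the projective line over $\F_8$. Then $t$ and $z$ become the semilinear transformations
\[t:\xi\mapsto \alpha+\frac{\alpha}{\xi^2+\alpha^6},\qquad z:\xi\mapsto \xi^4+1.\]
Their images in $\mathrm{P}\Gamma\mathrm{L}(2,8)/\mathrm{PSL}(2,8)\cong\Z_3$ are $1$ and $2$. Hence $x_0$, and so each $x_i$, acts as an element of order~9 of $\mathrm{PSL}(2,8)$. A proper subgroup of $\mathrm{PSL}(2,8)$ that has an element of order~9 is cyclic of order~9 or dihedral of order~18, so the image of $H(9,4)$ is either generated by $x_0$ or is all of $\mathrm{PSL}(2,8)$. Now $x_1$ maps $0\mapsto 5\mapsto 4$, whereas the only power of the 9-cycle $x_0$ that maps $0$ to $5$ is its square, which maps $5$ to $1$. Therefore the image is $\mathrm{PSL}(2,8)$.

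Since $(-2)^9\equiv 1$ and $1+(-2)^4\equiv -2$~mod~19, there is also an epimorphism $H(9,4)\rightarrow\Z_{19}$ given by $x_i\mapsto(-2)^i$. The two quotients have coprime orders, and~(b) follows.
\end{proof}

\begin{theorem}\label{thm:orders}
The generators of $H(9,4)$ have a common order $N\in\{171,513\}$. Further,
\begin{itemize}
\item[(a)] the subgroup $\langle c,t\rangle$ of the LOG group $\widehat{H}(9,4)$ is isomorphic to $\Z_N\rtimes\Z$, and its image in $E$ is a metacyclic group of order $9N$;
\item[(b)] the element $z\in E$ has order $2N/19$, that is, 18 or 54;
\item[(c)] the element $x_0x_4x_8x_3x_7x_2x_6x_1x_5\in H(9,4)$ has order $2N/171$, that is, 2 or 6.
\end{itemize}
\end{theorem}

\begin{proof}
The generators are permuted transitively by $\phi$ so they have the same order $N$. This divides 513 by Theorem~\ref{thm:513} and is divisible by 171 by Lemma~\ref{lem:quotient}. Part~(a) holds because $c$ has order $N$, $t^{-1}ct=c^{-2}$, and $\langle t\rangle$ meets $H(9,4)$ trivially.

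For~(b) we work in $E$. Let $y=z^2$, so that
\[y=x_6(t^5x_6t^{-5})t^{10}=x_6x_1t=x_7t.\]
By~(\ref{eq:BS}) we have $y^{-1}x_0y=x_8^{-1}x_1x_8=x_0^{-2}$, and by Lemma~\ref{lem:telescope}
\[x_0y=x_0x_7t=u_7^{-1}u_6t=u_7^{-1}tu_7.\]
Therefore
\[1=(x_0y)^9=y^9x_0^{(-2)+(-2)^2+\cdots+(-2)^9}=y^9x_0^{-342}.\]
The order of $x_0^{342}$ is $N/171$, and the order of $y$ is divisible by~9 since $y$ maps to a generator of $E/H(9,4)\cong\Z_9$. Thus $y$ has odd order $N/19$. By Lemma~\ref{lem:quotient}(a) the order of $z$ is even, so it is $2N/19$.

Finally, $z^9=x_6x_1x_5x_0x_4x_8x_3x_7x_2$ is conjugate to the element in~(c).
\end{proof}

In~\cite{CW} the group $E$ is presented as $\pres{y,t}{t^9,\ y^2ty^{-1}t^3}$, and Merzenich's relation is $bab^{-1}=a^{-8}$ with $a=t^4y$. The generators $y,t$ used there are our $z^{-1},t^{-1}$, so $a=(zt^4)^{-1}=x_6^{-1}$. Thus $a$ has finite order, and the relation does not give an embedding of $BS(1,-8)$ in $E$.

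We record some further consequences. Recall that a group has \emph{property FA} if each of its actions on a tree (without inversions) fixes a vertex.

\begin{corollary}\label{cor:consequences}
\begin{itemize}
\item[(a)] The shift of $H(9,4)$ fixes an element of order~3.
\item[(b)] The group $H(9,4)$ is a quotient of the triangle group
\[\pres{a,b}{a^{513},b^{513},(ab)^{513}}\]
and has property FA.
\item[(c)] If $g,h$ are elements of any group such that $h^9=1$ and $g^2h^3g^{-1}h=1$, then $g^{54}=1$.
\end{itemize}
\end{corollary}

\begin{proof}
We have $\phi(c^{N/3})=c^{-2N/3}=c^{N/3}$, which gives~(a).

By~(\ref{eq:triangle}) the subgroup $\langle x_0,x_3\rangle$ contains $x_6=(x_0x_3)^{-1}$. The relations $x_{i-1}=x_ix_{i+3}^{-1}$ show that it contains $x_8,x_2,x_5$, and then $x_7,x_1,x_4$, so it is the whole group. The elements $x_0,x_3,x_0x_3$ have order dividing 513, so in any action on a tree each of them fixes a vertex. It follows that $\langle x_0,x_3\rangle$ fixes a vertex~\cite[Section~I.6.5]{Serre}, proving~(b).

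In the situation of~(c) there is a homomorphism from $E$ with $z\mapsto g$, $t\mapsto h$, so Theorem~\ref{thm:orders}(b) applies.
\end{proof}

\section{The torsion-free groups $H_n(m,k)$}\label{sec:class}

For the classification we need to treat one more group. The element used in the next lemma is analogous to the known involutions in $F(2,n)$ ($n\geq 9$ odd) and in $H(9,3)$ (see~\cite[Section~2]{HW3}).

\begin{lemma}\label{lem:H73}
The element $g=x_0x_4x_1x_5x_2x_6x_3$ of $H(7,3)$ has order~2.
\end{lemma}

\begin{proof}
Here subscripts are taken mod~7 and $x_ix_{i+3}=x_{i+1}$. The product $x_0x_1\ldots x_6$ is trivial, since $x_{i+3}=x_i^{-1}x_{i+1}$ for each $i$. Also $x_ix_{i+4}=x_ix_{i+3}x_{i+6}=x_{i+1}x_{i+6}$ and $x_{i+6}x_{i+2}=x_i$. Hence
\[g^2=\prod_{i=0}^6x_ix_{i+4}=\prod_{i=0}^6x_{i+1}x_{i+6}
=x_1\Big(\prod_{i=0}^6x_{i+6}x_{i+2}\Big)x_1^{-1}=1.\]

Let $f:\F_8\rightarrow\Z_2$ be the characteristic function of $\{\alpha^2,\alpha^3\}$, and let $x_i$ act on $\F_8\times\Z_2$ by
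\[(v,\epsilon)\mapsto(v+\alpha^i,\ \epsilon+f(\alpha^{-i}v)).\]
We have $1+\alpha^3=\alpha$, and
\[f(v)+f(\alpha^{-3}(v+1))=f(\alpha^{-1}v)\]
because the three terms are the characteristic functions of $\{\alpha^2,\alpha^3\}$, $\{\alpha^2,\alpha^4\}$, $\{\alpha^3,\alpha^4\}$. Thus the permutations satisfy $x_0x_3=x_1$. Conjugating by the map $(v,\epsilon)\mapsto(\alpha v,\epsilon)$ gives the other defining relations.

When the letters of $g$ are applied in turn to $(0,0)$, the first coordinate takes the values $1,\alpha^5,\alpha^6,\alpha,\alpha^4,\alpha^3,0$ and the arguments of $f$ are $0,\alpha^3,\alpha^4,\alpha,\alpha^6,\alpha^5,1$. So $g$ maps $(0,0)$ to $(0,1)$, and $g\neq 1$.
\end{proof}

A free product is torsion-free if and only if its factors are, so by Section~\ref{sec:prelims} there is no loss of generality in the hypotheses of the next theorem.

\begin{theorem}\label{thm:class}
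Suppose $n\geq 2$, $(n,m,k)=1$, and $A,B\not\equiv 0$. Then $H_n(m,k)$ has a non-trivial element of finite order if and only if one of the following holds:
\begin{itemize}
\item[(a)] $A\equiv B$ or $2A\equiv 0$ or $2B\equiv 0$;
\item[(b)] $n\leq 5$ and $A\equiv -B$;
\item[(c)] $n$ is odd, and $A\equiv 2B$ or $B\equiv 2A$;
\item[(d)] $6\leq n\leq 9$, and $A\equiv -2B$ or $B\equiv -2A$;
\item[(e)] $n=9$, and $3A\equiv 0$ or $3B\equiv 0$.
\end{itemize}
\end{theorem}

\begin{proof}
Let $G=H_n(m,k)$. We first show that each condition gives torsion. The identifications of groups used in (a)--(d) are collected in~\cite[Sections~2.1--2.5]{CW}.

In case~(a) the group $G$ is finite cyclic and non-trivial. In case~(b) it is $S(2,n)$, which is $\Z_3$, $Q_8$, $\mathrm{SL}(2,3)$ or $\mathrm{SL}(2,5)$. In case~(c) it is $F(2,n)$. This is $Q_8$, $\Z_{11}$, $\Z_{29}$ for $n=3,5,7$, and it has an element of order~2 for odd $n\geq 9$ (see \cite[Proposition~3.1]{BV} and the proof of~\cite[Theorem~3]{HW3}).

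In case~(d) we have $G\cong H(n,3)$. This has order 56 when $n=6$ and order $3^{10}\cdot 5$ when $n=8$. It has an element of order~2 when $n=7$, by Lemma~\ref{lem:H73}, and when $n=9$, by the proof of~\cite[Lemma~4]{HW3}.

In case~(e) one of $A,B$ is a unit, so we may assume $A\equiv 1$ and $B\equiv\pm3$. Then $G$ is either $H(9,7)$, which has torsion by~\cite[Corollary~B.1]{Merzenich}, or $H(9,4)$, which has torsion by Theorem~\ref{thm:orders}.

Now suppose that none of (a)--(e) holds, and recall that a group with an aspherical presentation complex is torsion-free. If neither $A$ nor $B$ is a unit then, by~\cite[Theorem~2]{W}, the presentation $\mathcal{H}_n(m,k)$ is aspherical unless $2A\equiv0$ or $2B\equiv 0$, and these cases are excluded.

Otherwise, as conditions (a)--(e) are preserved by the operations on $A,B$ described in Section~\ref{sec:prelims}, we may assume $k=1$ and $0\leq m<n$. Then $m\neq 1$ since $B\not\equiv 0$, and $(n,m)\neq(9,4),(9,7)$ since~(e) fails. By~\cite[Theorem~3.2]{GH} (see also the proof of~\cite[Theorem~A]{HW3}) the presentation is aspherical unless $(n,m)$ is one of
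\begin{gather*}
(n,0),\quad (2r-2,r),\quad (2r-1,r),\quad (n,2),\quad (n,n-1),\\
(6,3),\quad (7,3),\quad (7,5),\quad (8,3),\quad (9,3),\quad (9,6),
\end{gather*}
where $r\geq 3$. The first two families satisfy~(a), the third satisfies~(c), and the pairs in the second row satisfy~(d). If $m=2$ then $G=S(2,n)$, and $n\geq 6$ since~(b) fails. If $m=n-1$ then $G\cong F(2,n)$, and $n\geq 6$ is even since~(a) and~(c) fail. In these last two cases $G$ is the fundamental group of a closed aspherical 3-manifold (\cite{Sieradski},\cite{CHK},\cite{HKM}), so it is torsion-free.
\end{proof}

We have not been able to determine which of the two values $N$ takes, or whether the epimorphism $H(9,4)\rightarrow\mathrm{PSL}(2,8)\times\Z_{19}$ has non-trivial kernel. The finiteness and hyperbolicity of $H(9,4)$ and $H(9,7)$ remain open.

\end{document}
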